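\documentclass[11pt,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\lv}{\mathfrak l}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\Sy}{\mathrm S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[Normal nullcones]{On the normality of the nullcones of matrix tuples,
quivers and adjoint representations}
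\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nullcone of $k$ matrices of size $n$ is the variety of tuples that can be
made simultaneously strictly upper triangular. We prove that it is normal if and
only if $k=1$, or $n\leq 3$, or $k=2$ and $n\leq 5$. More generally, we decide
the normality of the nullcone for any number of copies of any reductive Lie
algebra. For these varieties, normality turns out to be equivalent to
rationality of the singularities. The main reduction is that normality passes to
Levi subalgebras. As an application, we determine the quivers all of whose
nullcones have normal irreducible components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{int}
Throughout, $\kk$ is an algebraically closed field of characteristic zero and
$G$ is a connected reductive group over $\kk$ with Lie algebra $\g$. We fix a
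Borel subgroup $B$, with unipotent radical $U$ and maximal torus $T$. The Lie
algebras of $B$, $U$, $T$ are $\bb$, $\uu$, $\h$.

\subsection{Main results.}
Let $G$ act diagonally on $\g^k$. The nullcone $\N^{(k)}=\N^{(k)}(\g)$ is the
set of common zeros of the homogeneous invariants of positive degree, with its
reduced structure. By the Hilbert--Mumford criterion it equals $G.\uu^k$; see
\cite{KW} for nullcones of several copies of a representation in general. For
$\g=\gl_n$ it is the variety of nilpotent $n$-dimensional representations of the
free associative algebra on $k$ letters.

The variety $\N^{(1)}$ is normal by Kostant \cite{Ko2} and has rational
singularities by Hesselink \cite{He}. For $k\geq 2$, Charbonnel and Zaiter
\cite{CZ} showed that $\N^{(k)}$ is smooth in codimension one, that its
normalization is a homeomorphism, and that it has rational singularities as soon
as it is Cohen--Macaulay. Vilonen and Xue \cite[Theorem 6.1]{VX} proved that
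$\N^{(k)}(\mathfrak{sl}_3)$ has rational singularities. They also found examples
in small rank where $\N^{(k)}$ is not normal, or where its normalization does
not have rational singularities. This leaves the problem of finding all the
normal nullcones. To our knowledge it was open even for pairs of matrices. Our
first theorem solves it.

\begin{theo}\label{t1}
For $k\geq 2$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm (1)}] $\N^{(k)}$ is normal,
\item[{\rm (2)}] $\N^{(k)}$ is seminormal,
\item[{\rm (3)}] $\N^{(k)}$ is Cohen--Macaulay,
\item[{\rm (4)}] $\N^{(k)}$ has rational singularities,
\item[{\rm (5)}] every simple factor of $\g$ has type $A_1$ or $A_2$, or $k=2$
and every simple factor of $\g$ has type $A_1$, $A_2$, $A_3$ or $A_4$.
\end{itemize}
In particular, the nullcone of pairs of $n\times n$ matrices is normal if and
only if $n\leq 5$.
\end{theo}

The negative part is reduced to five cases by the second theorem. The nullcone
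contains no nonzero closed orbit, so Luna's slice theorem does not give this
reduction.

\begin{theo}\label{t2}
Let $\lv$ be a Levi subalgebra of $\g$. If $\N^{(k)}(\g)$ is normal, then so is
$\N^{(k)}(\lv)$.
\end{theo}

The proof regards $\uu^k$ as the special fiber of $\bb^k\to\h^k$. The use of
this family to study the nullcone is taken from \cite{CZ}. The five cases are
$B_2$, $G_2$, $D_4$, $A_5$ with $k=2$ and $A_3$ with $k=3$. Type $B_2$ is an
example of \cite[6.2]{VX}, and the case of $A_3$ falls within the cohomology
computations of that paper. We claim no novelty for these two cases, nor for the
positive result in types $A_1$ and $A_2$. We include their proofs since they
take a few lines here.

The third theorem concerns a finite quiver $\Gamma$. For a dimension vector $d$,
let $\N(\Gamma,d)$ be the nullcone of the space of representations of dimension
$d$. A \emph{simple cycle} is an oriented cycle without repeated vertex, taken
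up to rotation.

\begin{theo}\label{t3}
The irreducible components of $\N(\Gamma,d)$ are normal for all $d$ if and only
if no vertex of $\Gamma$ lies on two distinct simple cycles. If some vertex
does, there is a component that is not normal for some $d$ with values in
$\{0,6\}$.
\end{theo}

\subsection{Notations}\label{not}
$\bullet$ A variety with rational singularities is normal by definition. It is
Cohen--Macaulay. A variety is seminormal if every finite bijective morphism onto
it from a variety is an isomorphism. A retract of an irreducible normal affine
variety is normal, since an integral equation may be pulled back by the
retraction and its solution restricted.

$\bullet$ The positive roots are the weights of $\uu$ and $\rho$ is half their
sum. The height of an element $\mu$ of the root lattice is $\hgt\mu$.The Weyl group has length function $\ell$, and
$w\cdot\lambda:=w(\lambda+\rho)-\rho$. The simple $G$-module of highest weight
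$\lambda$ is $V_\lambda$. Only weights $\lambda$ of the root lattice will occur.

$\bullet$ We set $E:=(\kk^k)^*$, so that $\kk[\g^k]=\Sy(E\otimes\g^*)$ is a
graded $G\times\GL(E)$-module. A subscript $j$ denotes the part of degree $j$ of
a graded space. The multiplicity of a simple $\GL(E)$-module $F$ in $M$ is
$[M:F]$.

$\bullet$ For a group $H$, $\Mor_H(X,W)$ is the space of $H$-equivariant
morphisms from $X$ to $W$. For a rational $B$-module $M$ we have
$\HH^i(B,M)=\HH^i(\uu,M)^T$. If $\mathcal L(M)$ is the associated sheaf on $G/B$
and $W$ is a $G$-module, then
$(\HH^i(G/B,\mathcal L(M))\otimes W)^G=\HH^i(B,M\otimes W)$; see
\cite{Hc} and \cite[I.4, I.5]{Ja}.

$\bullet$ We use Kostant's theorem \cite{Ko1} in two forms. First, the
$T$-module $\HH^i(\uu,V_\lambda)$ is the sum of the characters $w\cdot\lambda$
with $\ell(w)=i$. Second, for $G=\GL_n$ and $\q$ the span of the matrix units
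$e_{12},\ldots,e_{1n}$, the space $\HH^i(\q,V_\lambda)$, $0\leq i<n$, is a
simple $\kk^*\times\GL_{n-1}$-module on which $\kk^*$ has weight
$\lambda_{i+1}-i$.

$\bullet$ A \emph{word} $u(x)$ is a product, possibly empty, of matrices among
$x_1,\ldots,x_k$. The first fundamental theorem for $\GL_n$ \cite{Pr} says that
the invariants of matrices $x_a$, vectors $v$ and covectors $r$ are generated by
the traces of the words and the products $r\,u(x)\,v$. The traces of the
nonempty words vanish on $\uu^k$.

\section{On the covariants of a Borel subgroup}\label{co}

\subsection{}
Denote by $\upsilon:G\times_B\uu^k\to\N^{(k)}$ the action map. It is projective
and surjective. The first two assertions below are in \cite{CZ}.

\begin{lemma}\label{lco1}
Let $k\geq2$.

{\rm (i)} The map $\upsilon$ is birational and $\N^{(k)}$ is smooth in
codimension one.

{\rm (ii)} The normalization of $\N^{(k)}$ is bijective.

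{\rm (iii)} In Theorem~{\rm\ref{t1}}, we have
${\rm (4)}\Rightarrow{\rm (3)}\Rightarrow{\rm (1)}\Leftrightarrow{\rm (2)}$.

{\rm (iv)} If $\N^{(k+1)}$ is normal, then so is $\N^{(k)}$.
\end{lemma}

\begin{proof}
(i) The Springer resolution is an isomorphism over the regular nilpotent orbit.
So $\upsilon$ is an isomorphism over the set of tuples with a regular component.
The complement of the inverse image of this set has codimension at least $k$.

(ii) Let $x$ be in $\uu^k$ and let $H$ be the connected subgroup of $U$ whose
Lie algebra is generated by the components of $x$. The fiber $\upsilon^{-1}(x)$
is the set of fixed points of $H$ in $G/B$. The fixed locus of a connected
unipotent group in a connected complete variety is connected \cite{Ho}. As
$\upsilon$ factors through the normalization, the fibers of the latter are
points.

(iii) Use (i) with Serre's criterion, and (ii).

(iv) The variety $\N^{(k)}$ is a retract of $\N^{(k+1)}$.
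\end{proof}

For a finite dimensional $G$-module $W$, set
$$\HH^i(W):=\HH^i(B,\kk[\uu^k]\otimes W)
=(\HH^i(G\times_B\uu^k,\OO)\otimes W)^G .$$
Thus $\HH^0(W)=\Mor_B(\uu^k,W)$. Let $\mathrm P(W)\subset\HH^0(W)$ be the image
of $\Mor_G(\g^k,W)$ under restriction. The algebra
$\HH^0(G\times_B\uu^k,\OO)$ is the normalization of $\kk[\N^{(k)}]$, and $G$ is
linearly reductive. This gives the following criterion.

\begin{lemma}\label{l2co1}
{\rm (i)} The variety $\N^{(k)}$ is normal if and only if
$\mathrm P(V_\lambda)=\HH^0(V_\lambda)$ for all $\lambda$.

{\rm (ii)} It has rational singularities if and only if, in addition,
$\HH^i(V_\lambda)=0$ for all $\lambda$ and all $i>0$.
\end{lemma}

\subsection{}
Let $M$ be a finite dimensional $B$-module with weights in the root lattice.
Filter it by the height of the weights. Then $U$ acts trivially on the
quotients. By Kostant's theorem we obtain a spectral sequence converging to
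$\HH^\bullet(B,M\otimes V_\lambda)$ whose first page, in total degree $i$, is
the sum of weight spaces
\begin{equation}\label{e1}
\bigoplus_{\ell(w)=i}M_{-w\cdot\lambda}.
\end{equation}
For $M=\kk[\uu^k]_j$ it is $\GL(E)$-equivariant, and \eqref{e1} is equal to
$$K^i(\lambda,j):=\bigoplus_{\ell(w)=i}\ \bigoplus_{(m_\alpha)}\
\bigotimes_{\alpha>0}\Sy^{m_\alpha}E .$$
Here $(m_\alpha)$ runs over the families of nonnegative integers with
$\sum m_\alpha\alpha=w\cdot\lambda$ and $\sum m_\alpha=j$.

\begin{lemma}\label{lco2}
Let $F$ be a simple $\GL(E)$-module and set $\kappa_i:=[K^i(\lambda,j):F]$.

{\rm (i)} If $\HH^i(V_\lambda)_j\neq0$, then $i+j\leq\hgt\lambda$.

{\rm (ii)} We have $[\HH^0(V_\lambda)_j:F]\geq\kappa_0-\kappa_1$.

{\rm (iii)} If $\HH^i(V_\lambda)=0$ for all $i\geq2$, then
$[\HH^0(V_\lambda)_j:F]\geq\sum_i(-1)^i\kappa_i$.
\end{lemma}

\begin{proof}
If $\beta$ is simple and $\ell(s_\beta w)>\ell(w)$, then
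$w\cdot\lambda-s_\beta w\cdot\lambda$ is the multiple of $\beta$ by the positive
integer $\langle w(\lambda+\rho),\beta^\vee\rangle$. So
$\hgt(w\cdot\lambda)\leq\hgt\lambda-\ell(w)$, which gives (i). Assertions (ii)
and (iii) are read off the spectral sequence.
\end{proof}

\subsection{}
The next lemma restricts the weights at which the criterion of
Lemma~\ref{l2co1} has to be tested. It is a form of the Koszul method of Kempf,
Lascoux and Weyman \cite[Ch.~5]{We}. Set
$\overline\HH{}^0(W):=\HH^0(W)/\mathrm P(W)$ and
$\overline\HH{}^i(W):=\HH^i(W)$ for $i>0$.

\begin{lemma}\label{lco3}
Suppose that $\N^{(k)}$ does not have rational singularities. Then there are a
dominant weight $\lambda$, integers $i\geq0$ and $j\geq1$, a set $I$ of positive
roots, and integers $m_\gamma\in\{0,\ldots,k\}$ indexed by the positive roots,
such that:
\begin{itemize}
\item[{\rm (a)}] $\overline\HH{}^i(V_\lambda)_j\neq0$,
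\item[{\rm (b)}] $\lambda=\sum_{\gamma\in I}(m_\gamma-1)\gamma-
\sum_{\gamma\notin I}m_\gamma\gamma$,
\item[{\rm (c)}] $\sum_\gamma m_\gamma\leq j\leq i+j=|I|\leq\hgt\lambda$,
\item[{\rm (d)}] a root that is a sum of two elements of $I$ is in $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $A:=\kk[\g^k]$ and let $\mathcal J$ be the ideal sheaf of $G\times_B\uu^k$
in $G/B\times\g^k$. Set $M^i:=\HH^{i+1}(\mathcal J)$ for $i\geq0$. Since
$\OO_{G/B}$ has no higher cohomology, $(M^i\otimes W)^G=\overline\HH{}^i(W)$.
By Lemma~\ref{l2co1}, some $M^i$ is not zero. Take the largest such $i$.

The subvariety $G\times_B\uu^k$ is a subbundle of the trivial bundle over $G/B$,
and the $B$-module $(\g/\uu)^*$ is isomorphic to $\bb$. So $\mathcal J$ has a
Koszul resolution with the term
$\mathcal L(\Lambda^j(\bb^k))\otimes A(-j)$ in cohomological degree $1-j$, for
$j\geq1$. Its differentials vanish modulo the augmentation ideal $A_+$. The top
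cohomology of a complex commutes with the derived tensor product with $A/A_+$.
Therefore
$$(M^i/A_+M^i)_j=\HH^{i+j}(G/B,\mathcal L(\Lambda^j(\bb^k)))
\qquad(j\geq1),$$
and the other graded pieces are zero. By Nakayama's lemma, this space is not
zero for some $j$. Choose $\lambda$ such that it contains $V_\lambda^*$. Then
(a) holds and $\HH^{i+j}(B,\Lambda^j(\bb^k)\otimes V_\lambda)\neq0$.

By \eqref{e1}, there is $w$ of length $i+j$ such that $-w\cdot\lambda$ is a
weight of $\Lambda^j(\bb^k)$. Hence
$$\rho-w(\lambda+\rho)=\sum_{\alpha>0}n_\alpha\alpha,\qquad
0\leq n_\alpha\leq k,\qquad\sum n_\alpha\leq j .$$
Let $I$ be the set of positive roots $\gamma$ such that $w\gamma$ is negative.
It satisfies (d), it has $\ell(w)$ elements, and their sum is $\rho-w^{-1}\rho$.
Set $m_\gamma:=n_{-w\gamma}$ for $\gamma\in I$ and $m_\gamma:=n_{w\gamma}$
otherwise. Applying $-w^{-1}$ to the last equality gives (b). The last
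inequality of (c) follows from (a) and Lemma~\ref{lco2},(i).
\end{proof}

\section{On Levi subalgebras}\label{le}
Let $L$ be a standard Levi subgroup of $G$, with Lie algebra $\lv$. Write
$B=B_L\ltimes Q$, where $B_L:=B\cap L$ and $Q$ is the unipotent radical of the
corresponding parabolic subgroup. Accordingly $\uu=\uu_L\oplus\q$. Choose $z$ in
$\h$ with centralizer $\lv$. For $t$ in $\h^k$, the affine space $t+\uu^k$ is
stable under $B$.

\begin{lemma}\label{lle}
Let $W$ be a finite dimensional $G$-module.

{\rm (i)} Suppose $\mathrm P(W)=\HH^0(W)$. Then the restriction map
$\Mor_G(\g^k,W)\to\Mor_B(t+\uu^k,W)$ is surjective for all $t$ in an open
neighborhood of $0$ in $\h^k$.

{\rm (ii)} For $t=(cz,0,\ldots,0)$ with $c\in\kk^*$, the restriction map
$\Mor_B(t+\uu^k,W)\to\Mor_{B_L}(t+\uu_L^k,W)$ is surjective.
\end{lemma}

\begin{proof}
(i) Translation by $t$ identifies $\kk[t+\uu^k]$ with $\kk[\uu^k]$ as a
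$T$-module. The space $\Mor_B(t+\uu^k,W)$ becomes the kernel of the map
$$\delta_t:(\kk[\uu^k]\otimes W)^T\longrightarrow
(\uu^*\otimes\kk[\uu^k]\otimes W)^T$$
given by the action of $\uu$. Both spaces have finite dimension, since the
weight spaces of $\kk[\uu^k]$ do, and $\delta_t$ depends polynomially on $t$.

Choose $\varphi_1,\ldots,\varphi_s$ in $\Mor_G(\g^k,W)$ whose restrictions to
$\uu^k$ form a basis of $\ker\delta_0$. For $t$ near $0$, their restrictions to
$t+\uu^k$ are linearly independent and $\dim\ker\delta_t\leq s$. So they form a
basis of $\ker\delta_t$.

(ii) For $y$ in $\uu_L$, $\ad(cz+y)$ is invertible on $\q$. So $cz+y$ has a
trivial stabilizer in $Q$. Its orbit is closed, as $Q$ is unipotent, and is
therefore equal to $cz+y+\q$. Thus
$$Q\times\uu_L\times\uu^{k-1}\longrightarrow t+\uu^k,\qquad
(g,y,x_2,\ldots,x_k)\longmapsto g.(cz+y,x_2,\ldots,x_k)$$
is a bijective morphism of smooth irreducible varieties, hence an isomorphism.
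Write $x\mapsto\overline x$ for the projection of $\uu$ onto $\uu_L$. Given
$\psi$ in $\Mor_{B_L}(t+\uu_L^k,W)$, the formula
$$g.(cz+y,x_2,\ldots,x_k)\longmapsto
g.\psi(cz+y,\overline{x_2},\ldots,\overline{x_k})$$
defines a morphism on $t+\uu^k$. It extends $\psi$, and it is equivariant under
$Q$ and under $B_L$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
We may suppose that $\lv$ is standard. Every simple $L$-module is a direct
summand of the restriction of a $G$-module $W$. By Lemma~\ref{l2co1},(i), it is
enough to extend each $\psi$ in $\Mor_{B_L}(\uu_L^k,W)$ to an $L$-equivariant
morphism on $\lv^k$.

Take $c\neq0$ such that $t:=(cz,0,\ldots,0)$ is in the neighborhood of
Lemma~\ref{lle},(i). The point $t$ is fixed by $L$. By both parts of that lemma,
there is $\varphi$ in $\Mor_G(\g^k,W)$ such that $\varphi(t+y)=\psi(y)$ for all
$y$ in $\uu_L^k$. The required extension is $y\mapsto\varphi(t+y)$.
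\end{proof}

\section{On matrices of small size}\label{ma}
In this section $G=\GL_n$, $V=\kk^n$ and $B$ is the group of upper triangular
matrices. A dominant weight of the root lattice is a sequence of integers
$\lambda_1\geq\cdots\geq\lambda_n$ with sum zero.

\subsection{}
We first compare the sizes $n$ and $n-1$.

\begin{lemma}\label{lma1}
Let $n\geq2$ and suppose that $\N^{(k)}(\gl_{n-1})$ has rational singularities.

{\rm (i)} If $\HH^i(V_\lambda)\neq0$, then $i<n$ and $\lambda_{i+1}\geq i$.

{\rm (ii)} If $\lambda_2\leq0$ or $\lambda_{n-1}\geq0$, then
$\overline\HH{}^i(V_\lambda)=0$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Use the notations of Section~\ref{le} with $L=\kk^*\times\GL_{n-1}$. An element
$x$ of $\uu^k$ is a pair $(x',r)$ in $\uu_L^k\times\q^k$, where $r$ is the tuple
of first rows.

(i) The increasing filtration of $\kk[\uu^k]$ by the degree in $r$ is stable
under $B$. Its quotients are the modules
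$R_m:=\kk[\uu_L^k]\otimes\kk[\q^k]_m$, with trivial action of $Q$. Now
$\kk[\q^k]_m\otimes\HH^i(\q,V_\lambda)$ is an $L$-module. So the hypothesis and
the Hochschild--Serre spectral sequence give
\begin{equation}\label{e2}
\HH^i(B,R_m\otimes V_\lambda)=(R_m\otimes\HH^i(\q,V_\lambda))^{B_L}.
\end{equation}
The factor $\kk^*$ has weight $-m$ on $R_m$. So this space is zero unless $i<n$
and $m=\lambda_{i+1}-i$.

(ii) The automorphism $e_{ab}\mapsto-e_{n+1-b,n+1-a}$ of $\g$ exchanges the two
hypotheses. So suppose $\lambda_2\leq0$. By (i), only the case $i=0$ remains.
Set $p:=\lambda_1$. The subspace $V_\lambda^\q$ is the part of $V_\lambda$ of
weight $p$ under $\kk^*$. For $\varphi$ in $\HH^0(V_\lambda)$, let $\varphi^+$
be its component in $V_\lambda^\q$. It is homogeneous of degree $p$ in $r$, and
the other components have smaller degree. By \eqref{e2},
$(R_m\otimes V_\lambda)^B=0$ for $m<p$. Hence $\varphi$ is determined by
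$\varphi^+$.

As $\lambda_2\leq0$, $V_\lambda$ is a summand of
$V^{\otimes p}\otimes(V^*)^{\otimes p}=\g^{\otimes p}$. Let $\pi$ be an
equivariant projection onto it. The part of $\g^{\otimes p}$ of weight $p$ is
$\q^{\otimes p}$, so $\pi(\q^{\otimes p})=V_\lambda^\q$. Since
$\N^{(k)}(\gl_{n-1})$ is normal, Lemma~\ref{l2co1},(i), applied to the module
$\kk[\q^k]_p\otimes V_\lambda^\q$, shows that $\varphi^+$ extends to an
$L$-equivariant morphism on $\gl_{n-1}^k\times\q^k$. This morphism lifts to
$\q^{\otimes p}$. By the first fundamental theorem, $\varphi^+$ is a linear
combination of maps
$$(x',r)\longmapsto\pi(r_{a_1}u_1(x')\otimes\cdots\otimes r_{a_p}u_p(x')),$$
where $u_1,\ldots,u_p$ are words. But $r_au(x')$ is the first row of $x_au(x)$.
So the above map is $\psi^+$, where $\psi\in\mathrm P(V_\lambda)$ is given by
$\psi(x):=\pi(x_{a_1}u_1(x)\otimes\cdots\otimes x_{a_p}u_p(x))$. Thus $\varphi$
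is in $\mathrm P(V_\lambda)$.
\end{proof}

\begin{coro}\label{cma1}
For $n\leq3$ and all $k$, $\N^{(k)}(\gl_n)$ has rational singularities.
\end{coro}

\begin{proof}
It is a point for $n=1$. For $n=2,3$, every $\lambda$ satisfies the hypothesis
of Lemma~\ref{lma1},(ii).
\end{proof}

\subsection{}
For $n\geq4$, the smallest weight not covered by Lemma~\ref{lma1},(ii) is
$$\omega:=(1,1,0,\ldots,0,-1,-1).$$

\begin{lemma}\label{lma2}
{\rm (i)} The graded $\GL(E)$-module $\mathrm P(V_\omega)$ is a quotient of
$\Sy^2(\bigoplus_{a\geq1}E^{\otimes a})$.

{\rm (ii)} For $n=5$, we have $\mathrm P(V_\omega)_6=\HH^0(V_\omega)_6$.
\end{lemma}

\begin{proof}
We have $\End(\Lambda^2V)\simeq V_\omega\oplus\g$. Let $\pi$ be the composite of
the equivariant projections
$$\g\otimes\g=\End(V\otimes V)\longrightarrow\End(\Lambda^2V)
\longrightarrow V_\omega .$$

(i) By the first fundamental theorem, $\mathrm P(\End(V\otimes V))$ is spanned
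by the maps $u(x)\otimes u'(x)$, with $u,u'$ words, and by their composites with
the flip of $V\otimes V$. The flip acts by $-1$ on $\Lambda^2V$. So
$\mathrm P(V_\omega)$ is spanned by the maps $\pi(u(x)\otimes u'(x))$. This
expression is symmetric in $u$ and $u'$. It vanishes if one of the words is
empty, since $V_\omega$ does not occur in $\g$.

(ii) Here $\hgt\omega=6$. So a $T$-equivariant map of degree $6$ from $\uu^k$ to
$V_\omega$ takes its values in the highest weight line. Its coordinate is a
linear combination of the monomials
$$(x_a)_{12}(x_b)_{23}(x_c)_{34}(x_d)_{45}\,(x_e)_{23}(x_f)_{34}.$$
On $\uu^k$, the map $\pi(x_ax_bx_cx_d\otimes x_ex_f)$ is the product of this
monomial by $\pi(e_{15}\otimes e_{24})$. The image of $e_{15}\otimes e_{24}$ in
$\End(\Lambda^2V)$ is not zero and has weight $\omega$. So
$\pi(e_{15}\otimes e_{24})$ is a highest weight vector.
\end{proof}

\subsection{}
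We now show that only $\omega$ needs to be considered for pairs of matrices of
size at most $5$.

\begin{lemma}\label{lma3}
Let $k=2$ and $n\in\{4,5\}$. Suppose that $(\lambda,i,j,I,(m_\gamma))$ satisfies
Conditions {\rm (b), (c), (d)} of Lemma~{\rm\ref{lco3}} and that
$\lambda_2>0>\lambda_{n-1}$. Then $n=5$, $\lambda=\omega$, $i=0$ and $j=6$.
\end{lemma}

\begin{proof}
For $a<b$, write $ab$ for the root of $e_{ab}$ and $c_{ab}$ for its coefficient
in (b). Set $m:=\sum m_{ab}$. Then $-2\leq c_{ab}\leq1$. If $c_{ab}=1$, then
$m_{ab}=2$. If $c_{ab}=-2$, then $m_{ab}=2$ and $ab\notin I$. By (c),
\begin{equation}\label{e3}
\sum c_{ab}=m-|I|\leq0,\qquad m\leq\hgt\lambda .
\end{equation}
Set $l_p:=\lambda_1+\cdots+\lambda_p=\sum_{a\leq p<b}c_{ab}$. Then
$\hgt\lambda=l_1+\cdots+l_{n-1}$. By hypothesis, $l_1$ and $l_{n-1}$ are at
least $1$, while $l_2$ and $l_{n-2}$ are at least $2$.

Suppose $n=4$. From $l_1\geq1$ and $l_3\geq1$ we get $c_{12}\geq-1$ and
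$c_{34}\geq-1$. By \eqref{e3}, $2\leq l_2\leq-c_{12}-c_{34}$. So all these
inequalities are equalities, $c_{13}=c_{14}=c_{24}=1$ and $\hgt\lambda=4$. Then
$m\geq6$, against \eqref{e3}. Hence $n=5$.

Suppose $l_2\geq3$. Then $l_1\geq2$, since $\lambda_1\geq\lambda_2$. The
formulas for $l_1$ and $l_4$ give
$$-c_{12}\leq3-l_1\leq1,\qquad-c_{35}-c_{45}\leq2-l_4\leq1 .$$
If $c_{34}=-2$, then at least four of $c_{14},c_{15},c_{24},c_{25},c_{35}$ are
equal to $1$, because $l_3\geq2$. This gives $m\geq10$ and $|I|\leq9$, which is
impossible. So $-c_{34}\leq1$, and \eqref{e3} yields
$$3\leq l_2\leq-c_{12}-c_{34}-c_{35}-c_{45}\leq3 .$$
Again we have equalities throughout. So $l_1=2$, $l_2=3$, $l_4=1$, $c_{34}=-1$
and $c_{13}=c_{14}=c_{15}=c_{25}=1$. As $\lambda_5=-1$ and $\lambda_4<0$, we
have $l_3=2$, so that $\hgt\lambda=8$. The four roots $13,14,15,25$ already
contribute $8$ to $m$. Hence $m_{ab}=0$ for all the other roots, for which
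$c_{ab}$ is therefore $-1$ on $I$ and $0$ outside $I$. The equality $l_3=2$
reads $c_{24}+c_{35}=0$, so $c_{24}=0$. The equality $l_2=3$ then reads
$c_{23}=-1$. Thus $I$ contains $23$ and $34$ but not $24$, against (d).

So $l_2=2$. Reversing the order of the indices gives $l_3=2$ as well. Hence
$\lambda=\omega$. By \eqref{e3},
$$6=\sum c_{ab}(b-a)\leq\sum c_{ab}(b-a-1).$$
If at most two of the $c_{ab}$ were equal to $1$, the right hand side would be
at most $3+2$. So $m\geq6$, and (c) forces $j=6$ and $i=0$.
\end{proof}

\begin{prop}\label{pma}
For $n\leq5$, $\N^{(2)}(\gl_n)$ has rational singularities.
\end{prop}

\begin{proof}
Suppose not and let $n$ be minimal. By Corollary~\ref{cma1}, $n$ is $4$ or $5$.
Take the data given by Lemma~\ref{lco3}. By (a) and Lemma~\ref{lma1},(ii),
$\lambda_2>0>\lambda_{n-1}$. By Lemma~\ref{lma3}, $n=5$ and
$\overline\HH{}^0(V_\omega)_6\neq0$. This contradicts Lemma~\ref{lma2},(ii).
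\end{proof}

\section{Nullcones that are not normal}\label{nn}
In each of the five cases we give a weight $\lambda$, a degree $j$ and a simple
$\GL(E)$-module $F$ such that
$$[\HH^0(V_\lambda)_j:F]>[\mathrm P(V_\lambda)_j:F].$$
When $k=2$ and $F=(\Lambda^2E)^{\otimes j/2}$, the multiplicity of $F$ in a
module of degree $j$ is the dimension of its space of $\SL(E)$-invariants.

\subsection{}
In the first four cases $j\geq\hgt\lambda-1$. Then $K^1(\lambda,j)$ is zero if
$j=\hgt\lambda$. Otherwise it comes from the weights $\lambda-\alpha$, with
$\alpha$ a simple root orthogonal to $\lambda$, written as sums of simple roots.

\begin{prop}\label{pnn1}
{\rm (i)} In types $B_2$ and $G_2$, $\N^{(2)}$ is not normal.

{\rm (ii)} In type $A_3$, $\N^{(3)}$ is not normal.

{\rm (iii)} In type $D_4$, $\N^{(2)}$ is not normal.
\end{prop}

\begin{proof}
(i) Let $\alpha$ and $\beta$ be the short and the long simple roots. Take for
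$\lambda$ the dominant short root, $j=2$ and $F=\Lambda^2E$. In type $B_2$,
$\lambda=\alpha+\beta$, $K^0=E^{\otimes2}$ and $K^1=0$. In type $G_2$,
$\lambda=\alpha+(\alpha+\beta)$ and $\lambda-\beta=2\alpha$, so that
$K^0=E^{\otimes2}$ and $K^1=\Sy^2E$. By Lemma~\ref{lco2},(ii), $F$ occurs in
$\HH^0(V_\lambda)_2$ in both cases.

If $F$ occurred in $\mathrm P(V_\lambda)_2$, then $V_\lambda$ would occur in
$\Lambda^2\g$. But $V_\lambda$ has dimension $5$ or $7$, whereas $\Lambda^2\g$
is the sum of $\g$ and a simple module of dimension $35$ or $77$ respectively.

(ii) Take $\g=\gl_4$, $\lambda=\omega=\alpha_1+2\alpha_2+\alpha_3$, $j=3$ and
$F=\Lambda^3E$. There are two ways to write $\lambda$ as a sum of three positive
roots, namely $(\alpha_1+\alpha_2)+\alpha_2+\alpha_3$ and
$\alpha_1+\alpha_2+(\alpha_2+\alpha_3)$. The simple roots orthogonal to
$\lambda$ are $\alpha_1$ and $\alpha_3$. So
$$K^0=(E^{\otimes3})^{\oplus2},\qquad K^1=(E\otimes\Sy^2E)^{\oplus2},$$
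and $F$ occurs at least twice in $\HH^0(V_\omega)_3$. By Lemma~\ref{lma2},(i),
$\mathrm P(V_\omega)_3$ is a quotient of $E^{\otimes3}$, which contains $F$
once.

(iii) Take $G=\mathrm{SO}_8$, $\lambda=\alpha_1+2\alpha_2+\alpha_3+\alpha_4$ the
highest root, $j=4$ and $F=(\Lambda^2E)^{\otimes2}$. A decomposition of
$\lambda$ into four positive roots consists of one root $\alpha_2+\alpha_s$,
with $s\in\{1,3,4\}$, and three distinct simple roots. The simple roots
orthogonal to $\lambda$ are these three $\alpha_s$. So
$$K^0=(E^{\otimes4})^{\oplus3},\qquad
K^1=(E^{\otimes2}\otimes\Sy^2E)^{\oplus3},$$
and $[\HH^0(\g)_4:F]\geq6-3=3$.

A covariant of degree $4$ with values in $\g$ comes from an invariant
multilinear form in five skew-symmetric matrices. By the first fundamental
theorem for $\mathrm{SO}_8$ \cite{Wl}, such forms are spanned by two kinds of
contractions of the ten indices. If all the indices are contracted in pairs, we
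get a product of traces. Otherwise eight indices are contracted with the volume
form and the other two with each other. We then get zero, or the polarized
Pfaffian of three of the matrices and the bracket of the other two. Let
$\sigma:\Sy^3\g\to\g$ be the map defined by the polarized Pfaffian. Invariants
of positive degree vanish on $\uu^2$, so $\mathrm P(\g)_4$ is spanned by
$$x_ax_bx_cx_d-x_dx_cx_bx_a,\qquad\sigma(x_a,x_b,[x_c,x_d]),\qquad
[\sigma(x_a,x_b,x_c),x_d].$$
The last two families span quotients of $\Sy^2E\otimes\Lambda^2E$ and of
$\Sy^3E\otimes E$, which have no $\SL(E)$-invariant. The first spans a quotient
of the space of tensors in $E^{\otimes4}$ that change sign under reversal of the
factors. With $\varepsilon$ a generator of $\Lambda^2E$, the invariants of
$E^{\otimes4}$ are spanned by $\varepsilon_{12}\varepsilon_{34}$ and
$\varepsilon_{14}\varepsilon_{23}$, the subscripts indicating the factors. Both
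are fixed by reversal. Hence $[\mathrm P(\g)_4:F]=0$.
\end{proof}

\subsection{}
The last case uses the positive result for matrices of size $5$.

\begin{prop}\label{pnn2}
The variety $\N^{(2)}(\gl_6)$ is not normal.
\end{prop}

\begin{proof}
Take $\lambda=\omega$, $j=6$ and $F=(\Lambda^2E)^{\otimes3}$. By
Proposition~\ref{pma} and Lemma~\ref{lma1},(i), $\HH^i(V_\omega)=0$ for
$i\geq2$. So Lemma~\ref{lco2},(iii) applies.

We write a weight as the list of its coordinates on $\alpha_1,\ldots,\alpha_5$.
Thus $\omega=12221$ has height $8$. The values of $\omega+\rho$ on the simple
coroots are $1,2,1,2,1$. So the elements $w$ with $\hgt(w\cdot\omega)\geq6$ are
those of the table below. Set $\beta_a:=\alpha_a+\alpha_{a+1}$ and
$\gamma_a:=\alpha_a+\alpha_{a+1}+\alpha_{a+2}$. A decomposition of
$w\cdot\omega$ into six positive roots is determined by its roots that are not
simple. We record these, and write $\varnothing$ if there is none.

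No root is used more than twice. If exactly $r$ roots are used twice, the
decomposition contributes $E^{\otimes(6-2r)}\otimes(\Sy^2E)^{\otimes r}$. By the
Clebsch--Gordan rule, $F$ has multiplicity $5,3,2,1$ in this module for
$r=0,1,2,3$.
$$\begin{array}{c|c|c|c|c|c|c}
w&w\cdot\omega&r=0&r=1&r=2&r=3&\text{total}\\ \hline
1&12221&\gamma_2,\ \beta_1\beta_3,\ \beta_2\beta_3,\ \beta_2\beta_4&
\gamma_1,\ \gamma_3,\ \beta_1\beta_2,\ \beta_1\beta_4,\ \beta_3\beta_4&
\beta_2^2,\ \beta_3^2&&39\\ \hline
s_1&02221&&\beta_2,\ \beta_3&\beta_4&&8\\
s_2&10221&&&\varnothing&&2\\
s_3&12121&&\beta_1,\ \beta_2,\ \beta_3,\ \beta_4&&&12\\
s_4&12201&&&\varnothing&&2\\
s_5&12220&&\beta_2,\ \beta_3&\beta_1&&8\\ \hline
s_1s_3&02121&&&\varnothing&&2\\
s_3s_5&12120&&&\varnothing&&2\\
s_1s_5&02220&&&&\varnothing&1
\end{array}$$
Hence $[\HH^0(V_\omega)_6:F]\geq39-32+5=12$.

By Lemma~\ref{lma2},(i), $\mathrm P(V_\omega)_6$ is a quotient of
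$$(E\otimes E^{\otimes5})\oplus(E^{\otimes2}\otimes E^{\otimes4})\oplus
\Sy^2(E^{\otimes3}).$$
Each of the first two summands contains $F$ five times. As an $\SL(E)$-module,
$E^{\otimes3}=\Sy^3E\oplus E\oplus E$, and the invariant bilinear forms on $E$
and $\Sy^3E$ are alternating. So the third summand contains $F$ once. Therefore
$[\mathrm P(V_\omega)_6:F]\leq11$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t1}}]
The variety $\N^{(k)}(\g)$ is the product of the nullcones of the simple factors
of $\g$. So (5) implies (4) by Corollary~\ref{cma1} and Proposition~\ref{pma}.
In view of Lemma~\ref{lco1},(iii), it remains to see that (1) implies (5).

A simple Lie algebra whose type is not $A_1,\ldots,A_4$ has a Levi subalgebra of
type $B_2$, $G_2$, $D_4$ or $A_5$. If $\g$ has such a factor, then $\N^{(2)}$ is
not normal, by Theorem~\ref{t2} and Propositions~\ref{pnn1} and~\ref{pnn2}. If
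$\g$ has a factor of type $A_3$ or $A_4$, then $\N^{(3)}$ is not normal, by
Theorem~\ref{t2} and Proposition~\ref{pnn1},(ii). In both cases
Lemma~\ref{lco1},(iv) extends the conclusion to all larger $k$.
\end{proof}

\section{On the nullcone of a quiver}\label{qu}
By Le Bruyn and Procesi \cite{LP}, the invariants of the representations of
$\Gamma$ are generated by the traces along closed oriented paths. So
$\N(\Gamma,d)$ is the set where the traces along all closed paths of positive
length vanish.

\begin{lemma}\label{lqu}
Let $\Gamma'$ be obtained from $\Gamma$ by removing some arrows. If all the
irreducible components of $\N(\Gamma,d)$ are normal, then so are those of
$\N(\Gamma',d)$.
\end{lemma}

\begin{proof}
Let $\kk^*$ act by scaling the removed arrows. Each component $Z$ of
$\N(\Gamma,d)$ is stable under this action. The limit at $0$ is a retraction of
$Z$ onto $Z\cap\N(\Gamma',d)$. So these intersections are irreducible and
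normal. They are closed and cover $\N(\Gamma',d)$, so every component of
$\N(\Gamma',d)$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t3}}]
Suppose that the simple cycles are pairwise disjoint. Then every closed path is
a power of one of them. So $\N(\Gamma,d)$ is the product of an affine space and
nullcones of cyclic quivers. The nullcone of a cyclic quiver is a finite union
of orbits. Their closures are isomorphic to open subsets of affine Schubert
varieties \cite[\S11]{Lu}, and these are normal \cite[Theorem 8.2.2]{Ku}.

Suppose now that two distinct simple cycles $C$ and $C'$ meet. Take an arrow of
$C'$ that is not in $C$, and extend it along $C'$ in both directions until $C$
is reached. This gives a path whose ends are on $C$, and whose arrows and
interior vertices are not. Let $p$ be its source and let $\Gamma'$ be the union
of this path and $C$. Set $d:=6$ on the vertices of $\Gamma'$ and $d:=0$
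elsewhere.

In $\Gamma'$, two arrows leave $p$ and exactly one leaves each of the other $s$
vertices. These $s$ arrows form a tree directed towards $p$. Let $x_1,x_2$ be
the endomorphisms at $p$ given by the two simple cycles of $\Gamma'$. Together
with the matrices of the tree, they identify the open set of representations
that are invertible along the tree with $\GL_6^s\times\gl_6^2$. The traces along
closed paths are exactly the traces of the words in $x_1,x_2$. So
$\N(\Gamma',d)$ has an open subset isomorphic to
$\GL_6^s\times\N^{(2)}(\gl_6)$. Its closure is a component, which is not normal
by Proposition~\ref{pnn2}. We conclude by Lemma~\ref{lqu}.
\end{proof}

\end{document}
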